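\documentclass[11pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}
\newcommand{\rs}{\mathord{\upharpoonright}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Homeomorphisms of \v Cech--Stone remainders]{Homeomorphisms of \v Cech--Stone Remainders: the Metrizable Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Proper Forcing Axiom implies that every homeomorphism between the \v Cech--Stone remainders of two metrizable spaces is induced by a homeomorphism between cocompact subspaces. The spaces need not be locally compact, separable or complete. The Open Coloring Axiom alone suffices when their weights are below the first inaccessible cardinal, and this bound is sharp.
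\end{abstract}

\maketitle

\section{Introduction}

For a Tychonoff space $X$ write $X^*=\beta X\setminus X$. Call a homeomorphism $\varphi:X^*\to Y^*$ \emph{trivial} if, for some compact sets $K\subseteq X$ and $L\subseteq Y$, it extends to a homeomorphism $\beta X\setminus K\to\beta Y\setminus L$. Such an extension restricts to a homeomorphism $X\setminus K\to Y\setminus L$, which determines $\varphi$. For locally compact spaces this is the usual notion. Our main result is the following.

\begin{theorem}\label{main}
OCA implies that every homeomorphism between \v Cech--Stone remainders of metrizable spaces of weight less than the first inaccessible cardinal is trivial. PFA implies the same for all metrizable spaces.
\end{theorem}

Here inaccessible means strongly inaccessible, and the restriction is void if there is no such cardinal. So the conclusion for all metrizable spaces is consistent relative to ZFC.

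Farah and McKenney \cite{FM} obtained this conclusion for locally compact, zero-dimensional Polish spaces from OCA+MA$_{\aleph_1}$. Under the same axioms Vignati \cite{Vi} removed zero-dimensionality (see also \cite[Theorem~4.7]{Fa:GN}), and Vignati and Yilmaz \cite{VY} treated continuous maps between remainders of locally compact Polish spaces. Theorem~\ref{main} dispenses with local compactness, with separability and with Martin's Axiom. In particular, the remainders in it need not be compact.

The subject began with discrete spaces. The Continuum Hypothesis gives nontrivial autohomeomorphisms of $\omega^*$ (\cite{Ru}), and Shelah \cite{Sh} showed that consistently there are none. This was later derived from PFA (\cite{SS:PFA}), from OCA+MA$_{\aleph_1}$ (\cite{Ve}), and from OCA (\cite{DFV}). For a discrete space $\kappa$ of any size, Veli\v ckovi\'c \cite{Ve} proved that PFA makes all autohomeomorphisms of $\kappa^*$ trivial. Below the first inaccessible, OCA+MA$_{\aleph_1}$ suffices by work of Shelah and Stepr\=ans \cite{SS} and of Larson and McKenney \cite{LM}. Most of this paper goes into showing that, under OCA, discrete spaces are the only obstruction.

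\begin{theorem}\label{transfer}
Assume OCA, and let $\kappa$ be an infinite cardinal. If all autohomeomorphisms of $\kappa^*$ are trivial, then so are all homeomorphisms between remainders of metrizable spaces of weight at most $\kappa$.
\end{theorem}

For spaces such as the rationals, the irrationals and $\ell_2$, no additional axiom is needed.

\begin{theorem}\label{zfc}
If $X$ and $Y$ are metrizable and $X$ is nowhere locally compact, then every homeomorphism $X^*\to Y^*$ is trivial.
\end{theorem}

The nearest precursor of Theorem~\ref{zfc} known to us is the bound of Arhangel'skii and van Mill \cite{AvM} on the number of homeomorphisms of remainders of nowhere locally compact spaces.

Neither restriction on the spaces in Theorem~\ref{main} can be dropped. Po\'or and Zhang \cite{PZ} showed that, relative to an inaccessible, OCA+MA$_{\aleph_1}$ is consistent with a nontrivial autohomeomorphism of $\kappa^*$ for the first inaccessible $\kappa$. Without metrizability the conclusion is false in ZFC, even for locally compact, $\sigma$-compact, zero-dimensional spaces of weight $\aleph_1$ (Theorem~\ref{example}).

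Section~\ref{sec:notation} fixes the terminology. Section~\ref{sec:embeddings} proves a lifting theorem for maps into $\omega^*$. Sections~\ref{sec:countable} and~\ref{sec:uncountable} show that $\varphi$ is given by a point map on each closed discrete set. These maps are glued together in Section~\ref{sec:families}, which completes the proofs of the three theorems above. Section~\ref{sec:examples} contains the counterexamples.

\section{Notation}\label{sec:notation}

OCA is Todor\v cevi\'c's Open Coloring Axiom \cite{To}. It says that if $E$ is separable metrizable and $[E]^2=M_0\cup M_1$ is a partition with $M_0$ open, then $E$ has an uncountable $M_0$-homogeneous subset or is a countable union of $M_1$-homogeneous sets. It follows from the Proper Forcing Axiom, PFA, and it implies $\mathfrak b>\aleph_1$ (\cite{To}). ``Almost all'' means all but finitely many. Until Section~\ref{sec:examples}, $X$ and $Y$ are noncompact metrizable spaces and cardinals carry the discrete topology.

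We write $\overline A$ for closure in $X$ and $\cl A$ for closure in $\beta X$. For a bounded continuous real function $f$ on $X$, put $f^*=\beta f\rs X^*$. For closed $A\subseteq X$ we identify $A^*$ with $\cl A\setminus X$. Then $(A\cap B)^*=A^*\cap B^*$ for closed $A,B$, and $A^*=\emptyset$ exactly when $A$ is compact.

A subset of $X$ is \emph{sparse} if it is closed and discrete. The points of a sparse set have a discrete family of neighborhoods. A set that is not relatively compact includes an infinite sparse set, and a nonseparable set includes an uncountable one. Two consequences will be used often.
\begin{itemize}
\item[(F1)] If $A\subseteq X$ and $p\in X^*\cap\cl A$, then every neighborhood of $p$ in $\beta X$ includes $\cl D$ for some countably infinite sparse $D\subseteq A$.
\item[(F2)] If $U\subseteq X$ is open, then every nonempty relatively open subset of $\overline U^*$ includes a nonempty open subset of $X^*$.
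\end{itemize}
For (F2), take $D\subseteq U$ from (F1) and consider $\{f^*>0\}$, where $f$ equals $1$ on $D$ and is supported in a small neighborhood of $D$.

\begin{lemma}\label{sequences}
Let $y_n$ $(n<\omega)$ be distinct points forming a sparse subset of $Y$, and let $q_n\in\beta Y$. If $\lim_\cU q_n=\lim_\cU y_n$ for every free ultrafilter $\cU$ on $\omega$, then $q_n=y_n$ for almost all $n$.
\end{lemma}

\begin{proof}
Otherwise we may assume that $q_n\ne y_n$ for all $n$. Choose continuous $f_n:Y\to[0,1]$ with a discrete family of supports, such that $f_n(y_n)=1$ and $\beta f_n(q_n)=0$. For $S\subseteq\omega$ put $f_S=\sum_{n\in S}f_n$ and $\mu_n(S)=\beta f_S(q_n)-f_S(y_n)$. The $\mu_n$ are bounded, finitely additive signed measures, and $\mu_n(S)\to0$ for every $S$. By Phillips's lemma (\cite[Chapter~VII]{Di}), this implies $\sum_m|\mu_n(\{m\})|\to0$. But $\mu_n(\{n\})=-1$.
\end{proof}

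Let $\varphi:X^*\to Y^*$ be continuous and let $D\subseteq X$ be sparse. A $Y$-valued function $e$ \emph{represents $\varphi$ on $D$} if $\beta(e\rs D):\beta D\to\beta Y$ agrees with $\varphi$ on $D^*$. If there is such an $e$, then $\varphi$ is \emph{represented on $D$}. We have the following.
\begin{itemize}
\item[(R1)] If $e$ represents $\varphi$ on $D$, then $e\rs D$ is finite-to-one, $e[D]$ is sparse, and $\varphi[A^*]=e[A]^*$ for $A\subseteq D$. If $\varphi$ is injective, then $e$ is injective on a cofinite subset of $D$.
\item[(R2)] Two functions representing $\varphi$ on $D$ agree at almost all points of $D$.
\item[(R3)] If every infinite subset of $D$ has an infinite subset on which $e$ represents $\varphi$, then $e$ represents $\varphi$ on $D$.
\end{itemize}
Indeed, (R1) holds because no one-to-one sequence in $D$ has an image converging in $Y$, (R2) follows from Lemma~\ref{sequences}, and (R3) follows from density and continuity. For an arbitrary $A\subseteq X$, we say that $e$ is \emph{correct on $A$} if it represents $\varphi$ on every sparse subset of $X$ included in $A$. By (R3), the sets on which some function is correct form an ideal.

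The next lemma is a variant of the standard application of OCA to coherent families (see \cite[\S8]{To}).

\begin{lemma}\label{uniform}
Assume OCA. Let a countable set $N$ be partitioned into sets $N_n$, let $\cI$ be the ideal of sets having finite intersection with every $N_n$, and let $u_a:a\to M$ be given for $a\in\cI$.
\begin{enumerate}
\item Suppose $(M,d)$ is a separable metric space, $\varepsilon>0$, and for all $a,b\in\cI$ we have $d(u_a(i),u_b(i))\le\varepsilon$ for almost all $i\in a\cap b$. Then there is $u:N\to M$ such that, for each $a\in\cI$, $d(u(i),u_a(i))\le3\varepsilon$ for almost all $i\in a$.
\item Suppose $M$ is any set and any two of the $u_a$ agree at almost all points of their common domain. Then some $u:N\to M$ agrees with each $u_a$ at almost all points of $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\{a,b\}\in M_0$ if $d(u_a(i),u_b(i))>2\varepsilon$ for some $i\in a\cap b$. This is open when $a$ is identified with $u_a\in(M\sqcup\{*\})^N$. Let $H\subseteq\cI$ have size $\aleph_1$. Since $\mathfrak b>\aleph_1$, some $c\in\cI$ almost includes every $a\in H$. Let $s_a$ be the finite set of $i\in a$ such that $i\notin c$ or $d(u_a(i),u_c(i))>\varepsilon$. There are distinct $a,b\in H$ such that $s_a=s_b$ and $u_a,u_b$ are within $\varepsilon$ on this set. Then $\{a,b\}\notin M_0$.

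Hence $\cI$ is a countable union of $M_1$-homogeneous sets. One of them, $H$, is cofinal under $\subseteq^*$, since $\cI$ is countably directed. Let $u(i)=u_b(i)$ for some $b\in H$ containing $i$, whenever there is one. This $u$ works.

(2) At most $\mathfrak c$ values occur, so we may assume that they lie in $2^\omega$. Partition $N\times\omega$ into the sets $N_n\times\omega$. For $c$ in the corresponding ideal, with projection $a\in\cI$, put $u'_c(i,k)=u_a(i)(k)$. Apply (1) with $M=\{0,1\}$ and $\varepsilon=1/4$ to get $u'$, and let $u(i)=u'(i,\cdot)$. If $u(i)(k_i)\ne u_a(i)(k_i)$ for infinitely many $i\in a$, then the set of these pairs $(i,k_i)$ contradicts the choice of $u'$. Values of $u$ outside $M$ may be changed arbitrarily.
\end{proof}

\section{Embeddings of $\cP(\omega)/\fin$}\label{sec:embeddings}

A continuous map is \emph{quasi-open} if the image of each nonempty open set has nonempty interior. The following theorem plays the role that \cite[Theorem~3.1]{FM} has in the zero-dimensional case. We state it in dual form. Some hypothesis on $\rho$ is necessary, by \cite{Do}.

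\begin{theorem}\label{lifting}
Assume OCA. If $Z$ is locally compact Polish and $\rho:Z^*\to\omega^*$ is quasi-open, then $\rho=\beta j\rs Z^*$ for some continuous $j:Z\to\omega$.
\end{theorem}

We use a theorem of De Bondt, Farah and Vignati \cite[Theorem~1]{DFV}: under OCA, every endomorphism of $\cP(\omega)/\fin$ is the direct sum of one with a completely additive lifting and one with nonmeager kernel. Its Stone dual reads as follows.

\begin{lemma}\label{dfv}
Assume OCA. If $D$ is countable and discrete and $\rho:D^*\to\omega^*$ is continuous, then there is a partition $D=D_1\cup D_2$ such that $\rho$ is represented on $D_1$ and the ideal $\{b\subseteq\omega: b^*\cap\rho[D_2^*]=\emptyset\}$ is nonmeager.
\end{lemma}

In this situation $\rho[D_2^*]$ has empty interior, so $\rho$ is not represented on any infinite subset of $D_2$. The coloring and the diagonalization in the next proof are adapted from \cite{Ve}; see also \cite[Chapter~3]{Fa:AQ}.

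\begin{lemma}\label{somewhere}
Assume OCA. Let $Z$ be the topological sum of compact metrizable spaces $Z_n$ $(n<\omega)$, and let $Q=\{q_j:j<\omega\}$ be dense in $Z$. If $\rho:Z^*\to\omega^*$ is continuous and its range has nonempty interior, then $\rho$ is represented on some infinite sparse subset of $Q$.
\end{lemma}

\begin{proof}
Fix an infinite $T\subseteq\omega$ with $T^*\subseteq\rho[Z^*]$, and identify $T$ with $2^{<\omega}$. For $a\subseteq T$ choose a clopen $F(a)\subseteq Z$ with $F(a)^*=\rho^{-1}[a^*]$. This is possible because a continuous function on $Z$ that is $\{0,1\}$-valued on $Z^*$ omits the value $1/2$ on almost all $Z_n$.

Let $\cX$ be the set of triples $(t,a,b)$ with $t\in2^\omega$ and $b\subseteq a\subseteq\{t\rs n:n<\omega\}$. Topologize it by identifying $(t,a,b)$ with $(t,a,b,F(a)\cap Q,F(b)\cap Q)$. Put $\{(t,a,b),(t',a',b')\}$ in $M_0$ if
\[
t\ne t',\qquad a\cap b'=a'\cap b,\qquad F(a)\cap F(b')\ne F(a')\cap F(b).
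\]
This is open, since distinct branches have finite intersection and distinct clopen sets differ at a point of $Q$.

Suppose $H$ is uncountable and $M_0$-homogeneous, and let $c$ be the union of the third coordinates of its members. For $(t,a,b)\in H$ we have $c\cap a=b$, so $F(c)\cap F(a)$ and $F(b)$ agree off some $Z_0\cup\dots\cup Z_m$. This compact set has only countably many clopen subsets. So two members of $H$ have the same $m$ and the same traces of $F(a)$ and $F(b)$ on it. For these, $F(a)\cap F(b')=F(a')\cap F(b)$, a contradiction.

By OCA, $\cX=\bigcup_k\cX_k$ with each $\cX_k$ being $M_1$-homogeneous. Let $\cY_k$ be a countable dense subset of $\cX_k$, and fix $t$ that is not the first coordinate of a member of any $\cY_k$. Choose $n_0<n_1<\cdots$ with the following property. Whenever $j,k\le i$ and some $(t',a',b')\in\cY_k$ has $q_j\in F(a')$, there is such a triple with the same traces of $a'$ and $b'$ on $2^{\le n_i}$ and with $t'\rs n_{i+1}\ne t\rs n_{i+1}$. For each $i$ these are finitely many requirements. Put $a=\{t\rs n_i:i<\omega\}$, and for $b\subseteq a$ let
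\[
G_k(b)=Q\cap F(a)\cap\bigcup\{F(b'):(t',a',b')\in\cY_k,\ a\cap b'=a'\cap b\}.
\]
Each $G_k:\cP(a)\to\cP(Q)$ is Borel.

\begin{claim}
If $(t,a,b)\in\cX_k$, then $G_k(b)=Q\cap F(a)\cap F(b)$.
\end{claim}

\begin{proof}
By homogeneity, every triple in the union satisfies $F(a)\cap F(b')=F(a')\cap F(b)$. This gives one inclusion. Let $q_j\in F(a)\cap F(b)$ and $i\ge j,k$. By density and the choice of $n_{i+1}$, there is $(t',a',b')\in\cY_k$ such that $q_j\in F(a')$, the sets $a',b'$ agree with $a,b$ on $2^{\le n_i}$, and $a\cap a'\subseteq2^{\le n_i}$. Then $a\cap b'=a'\cap b$, so $q_j\in F(a')\cap F(b)=F(a)\cap F(b')$.
\end{proof}

Partition $a$ into infinite sets $a_k$ $(k<\omega)$. No $F(a_k)$ is compact, so there is a sparse $D\subseteq Q$ meeting each $F(a_k)$ in an infinite set. Suppose the lemma fails. By Lemma~\ref{dfv}, $\cK=\{b:b^*\cap\rho[D^*]=\emptyset\}$ is nonmeager. Then $\cK_k=\cK\cap\cP(a_k)$ is a proper nonmeager ideal on $a_k$ containing the finite sets. Hence both $\cK_k$ and its dual filter are nonmeager in every nonempty open subset of $\cP(a_k)$. Consider the Borel sets
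\[
C_k=\{b\subseteq a: G_k(b)\cap F(a_k)\cap D\text{ is finite}\}.
\]
By the claim, for every $b\subseteq a$ there is $k$ such that
\begin{equation}\label{guess}
b\in C_k\iff b\cap a_k\in\cK_k.
\end{equation}

We construct $b$ for which \eqref{guess} fails for all $k$. Identify $\cP(a)$ with $\prod_k\cP(a_k)$. Fix dense open sets $O_k$ such that every $C_k$ is relatively clopen on $G=\bigcap_kO_k$. We choose $b_k\subseteq a_k$ and decreasing basic clopen boxes $W_k$, with $W_0=\cP(a)$, so that over $(b_0,\dots,b_{k-1})$ the section of $G$ is comeager and the section of $W_k$ is nonempty. At step $k$, take a point of $G\cap W_k$ extending $(b_0,\dots,b_{k-1})$. Take a box $W_{k+1}\subseteq W_k\cap O_k$ around it such that $W_{k+1}\cap G$ is included in $C_k$ or disjoint from $C_k$. By the Kuratowski--Ulam theorem, comeagerly many $b_k$ keep the section of $G$ comeager. Choose such a $b_k$ in the $k$th projection of $W_{k+1}$, with $b_k\notin\cK_k$ in the first case and $b_k\in\cK_k$ in the second. Then $b=\bigcup_kb_k$ lies in every $W_k$, hence in $G$, and it violates \eqref{guess} for every $k$.
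\end{proof}

\begin{proof}[Proof of Theorem~\ref{lifting}]
Let $Q\subseteq Z$ be countable and dense. A compact exhaustion of $Z$ shows that the sparse sets included in $Q$ form an ideal $\cI$ as in Lemma~\ref{uniform}. For $D\in\cI$ take $D_1,D_2$ from Lemma~\ref{dfv}, and let $u_D:D\to\omega\cup\{\infty\}$ represent $\rho$ on $D_1$ and equal $\infty$ on $D_2$. By (R2) and the remark after Lemma~\ref{dfv}, Lemma~\ref{uniform}(2) applies. It gives $u:Q\to\omega\cup\{\infty\}$ such that $u$ is correct on $Q_1=u^{-1}[\omega]$, while $\rho$ is not represented on any infinite sparse subset of $Q\setminus Q_1$.

The set $Z\setminus\overline{Q_1}$ is relatively compact. Otherwise it includes a discrete sequence of nonempty compact regular closed sets $Z_n$. By (F2) and quasi-openness, Lemma~\ref{somewhere} applies to their union, and this is a contradiction.

Call $x\in Z$ \emph{bad} if $u$ takes at least two values on $O\cap Q_1$ for every neighborhood $O$ of $x$. We show that the set of bad points is relatively compact. Suppose that distinct bad points $x_n$ form a sparse set. For each $n$, a random $a\subseteq\omega$ has probability at least $1/2$ of making $\chi_a\circ u$ take both values arbitrarily near $x_n$. Indeed, as $O$ runs through a decreasing base at $x_n$, the sets $u[O\cap Q_1]$ are all infinite or stabilize at a set with at least two elements. So one $a$ works for infinitely many $n$. Let $\psi:Z\to[0,1]$ be continuous with $\psi^*=\chi_{a^*}\circ\rho$. For these $n$, choose $z_n\in Q_1$ within $2^{-n}$ of $x_n$ such that $|\psi(z_n)-\chi_a(u(z_n))|>1/3$. The $z_n$ form an infinite sparse set on which $u$ does not represent $\rho$, a contradiction.

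Thus, for some compact $K$, the function $u\rs(Q_1\setminus K)$ extends to a locally constant $j:Z\setminus K\to\omega$. Its fibers are relatively compact, since those of $u\rs Q_1$ are. Let $K'$ be a compact neighborhood of $K$. Redefine $j$ to be $0$ on $K'$ and on the finitely many fibers that meet the boundary of $K'$. Now $j$ is continuous on $Z$, and it agrees with $u$ on $Q_1$ off a compact set. Hence $\beta j$ and $\rho$ agree on $D^*$ for every sparse $D\subseteq Q_1$. By (F1) they agree on $Z^*$.
\end{proof}

\section{Countable sparse sets}\label{sec:countable}

From here to the end of Section~\ref{sec:families}, $\varphi:X^*\to Y^*$ is a homeomorphism. Whatever we prove about $\varphi$ applies also to $\varphi^{-1}$. The goal of this section is the following.

\begin{theorem}\label{countable}
Assume OCA. Then $\varphi$ is represented on every countable sparse set.
\end{theorem}

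Let $X_\lc$ be the set of points of $X$ with a compact neighborhood, and let $R(X)=X\setminus X_\lc$. The set $X_\lc$ is open in $\beta X$, and $R(X)$ is included in the closure of $X^*$. Fix partitions of $X_\lc$ and $Y_\lc$ into open $\sigma$-compact sets, which we call \emph{pieces}. A subset of $X_\lc$ is separable exactly when it meets only countably many pieces.

\begin{lemma}\label{residue}
Some function is correct on $R(X)$, and $\varphi[R(X)^*]=R(Y)^*$.
\end{lemma}

\begin{proof}
Let $W$ be the closure of the graph of $\varphi$ in $\beta X\times\beta Y$. By the continuity of $\varphi$ and $\varphi^{-1}$, a pair in $W$ with either coordinate in a remainder belongs to the graph. For $x\in R(X)$ choose $e(x)$ with $(x,e(x))\in W$. Then $e(x)\in Y$, and $e$ is correct because $W$ is closed.

A point of $X^*\setminus R(X)^*$ has a closed neighborhood $N$ in $\beta X$ that misses $R(X)$, and $N\cap X^*=N\setminus X_\lc$ is compact. A point of $R(X)^*$ has no compact neighborhood in $X^*$, since the closure in $\beta X$ of each of its neighborhoods meets $R(X)$. This characterizes $R(X)^*$ topologically.
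\end{proof}

A \emph{test function} on $X$ is a continuous $f:X\to[0,1]$ whose closed support is included in $X_\lc$. A \emph{bump} is a test function with compact support and maximum $1$. A family of functions is \emph{discrete} if the family of their supports is. Test functions $f$ on $X$ and $g$ on $Y$ are \emph{mates} if $f^*=g^*\circ\varphi$.

Every test function $f$ has a mate. Indeed, by Lemma~\ref{residue} the compact set $C=\varphi[(\supp f)^*]$ has a closed neighborhood $N$ in $\beta Y$ missing $R(Y)$. Extend $f^*\circ\varphi^{-1}$ from the compact set $N\cap Y^*$ to $\beta Y$, and multiply by a function that is $1$ on $C$ and is supported in $N$.

The next argument is modeled on Balcar and Frankiewicz's proof \cite{BF} that $\omega^*\cong\omega_1^*$ implies $\mathfrak d=\aleph_1$.

\begin{lemma}\label{separable}
Assume $\mathfrak b>\aleph_1$. If $f$ and $g$ are mates and $\supp f$ is separable, then so is $\supp g$.
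\end{lemma}

\begin{proof}
Otherwise there are $\varepsilon>0$ and a discrete family of bumps $v_{\alpha,n}$ $(\alpha<\omega_1$, $n<\omega)$ supported in $\{g>\varepsilon\}$. Put
\[
r_m=\sum_{\alpha<\omega_1}\sum_{n<m}v_{\alpha,n},\qquad t_\alpha=\sum_{\xi\ge\alpha}\sum_{n<\omega}v_{\xi,n},
\]
and let $r'_m,t'_\alpha$ be mates of these on $X$. Fix a countable dense $Q\subseteq\{f>0\}$ and a compact exhaustion $(K_n)$ of $\supp f$. The open sets
\[
O_n=\{x\notin K_n: f(x)>0\text{ and }r'_m(x)<1/4\text{ for all }m\le n\}
\]
form a locally finite family in $X$.

For each $\alpha$ and $n$, some point of $Y^*$ satisfies $g^*\ge\varepsilon$, $t_\alpha^*=1$ and $r_n^*=0$. Approximating its preimage under $\varphi$, we find $x_{\alpha,n}\in Q\cap O_n$ with $t'_\alpha(x_{\alpha,n})>3/4$. Since $\mathfrak b>\aleph_1$, there are finite $F_n\subseteq Q\cap O_n$ such that, for every $\alpha$, $x_{\alpha,n}\in F_n$ for almost all $n$. Let $u_n$ be a test function that is $1$ on $F_n$ and has compact support in $O_n$. Put $u=\max_nu_n$, and let $v$ be a mate of $u$.

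For each $m$, the set $\{u\ge1/2\}\cap\{r'_m\ge1/2\}$ is compact. Also $(r'_m)^*\le1/4$ wherever $u^*>0$. So $\{v\ge1/2\}\cap\{r_m\ge1/2\}$ has empty remainder and is compact. It therefore meets the supports of only finitely many $v_{\xi,n}$. Hence $\{v\ge1/2\}\cap\{t_\alpha\ge1/2\}=\emptyset$ for some $\alpha$. But if $p\in X^*$ is a cluster point of $(x_{\alpha,n})_n$, then $v^*(\varphi(p))=1$ and $t_\alpha^*(\varphi(p))\ge3/4$. This is a contradiction.
\end{proof}

\begin{lemma}\label{bumps}
Assume OCA. Let $a$ be a countably infinite discrete family of bumps on $X$, and let $g$ be a mate of $\sum a$. There is a discrete family of test functions $g_f$ $(f\in a)$, with compact supports included in $\supp g$, such that $\sum_{f\in c}g_f$ is a mate of $(\sum c-1/2)^+$ for every $c\subseteq a$.
\end{lemma}

\begin{proof}
The space $T=\overline{\{g>1/2\}}$ is locally compact and Polish, by Lemma~\ref{separable}. Let $Z=\bigcup_{f\in a}\supp f$, and let $\pi:Z\to a$ take the value $f$ on $\supp f$, where $a$ is discrete. Since $\varphi^{-1}[T^*]\subseteq Z^*$, we can define $\rho=\beta\pi\circ\varphi^{-1}:T^*\to a^*$. If $O\subseteq T^*$ is nonempty and open, then by (F2) and (F1) the set $\varphi^{-1}[O]$ includes $A^*$ for an infinite sparse $A\subseteq Z$. So $\rho[O]\supseteq\pi[A]^*$, and $\rho$ is quasi-open.

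Theorem~\ref{lifting} gives a continuous $j:T\to a$ inducing $\rho$. Its fibers are compact. Let $g_f$ equal $(g-1/2)^+$ on $j^{-1}(f)$ and $0$ elsewhere. Fix $c\subseteq a$ and $p\in X^*$, and compare $(\sum c-1/2)^+$ at $p$ with $\sum_{f\in c}g_f$ at $\varphi(p)$. If $g^*(\varphi(p))\le1/2$, both values are $0$. Otherwise $\beta j(\varphi(p))=\beta\pi(p)$. Both values are then $g^*(\varphi(p))-1/2$ if this ultrafilter contains $c$, and $0$ if it does not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{countable}]
By Lemma~\ref{residue}, it suffices to consider a sparse set of distinct points $x_n\in X_\lc$ $(n<\omega)$. Choose a discrete family of compact neighborhoods $Z_n\subseteq X_\lc$ of the $x_n$, and put $Z=\bigcup_nZ_n$. Let $N_n$ be a countable set of bumps with pairwise disjoint supports in $Z_n$, such that every neighborhood of $x_n$ includes one of these supports. (If $x_n$ is isolated, one bump suffices.) Let $N=\bigcup_nN_n$ and let $\cI$ be as in Lemma~\ref{uniform}. Each $a\in\cI$ is a discrete family.

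Take a test function with separable support that equals $1$ on $Z$, and let $S$ be the support of a mate of it. Then $S$ is locally compact and separable, so $C_0(S)$ is separable. Multiplying by this mate, we see that each $\sum a$, for $a\in\cI$, has a mate supported in $S$. For infinite $a\in\cI$, let $g_{a,f}\in C_0(S)$ $(f\in a)$ be given by Lemma~\ref{bumps}. For finite $a$ let $g_{a,f}=0$. Along the cofinite filters on infinite sets $a$ and $a\cap b$ we have
\[
\|g_{a,f}\|\to1/2\qquad\text{and}\qquad\|g_{a,f}-g_{b,f}\|\to0.
\]
The first holds because $\limsup_{f\in c}\|g_{a,f}\|=1/2$ for every infinite $c\subseteq a$. If the second failed, we could find an infinite $c\subseteq a\cap b$ on which the differences have pairwise disjoint supports and norms bounded away from $0$. Then $\sum_{f\in c}g_{a,f}$ and $\sum_{f\in c}g_{b,f}$ would not be mates of the same function.

Apply Lemma~\ref{uniform}(1) with $\varepsilon=1/20$ to get $u:N\to C_0(S)$, and let $y_f\in S$ be a point where $|u(f)|$ is maximal. For infinite $a\in\cI$ and almost all $f\in a$,
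\[
g_{a,f}(y_f)\ge\|g_{a,f}\|-3/10>1/10.
\]
The family $(g_{a,f})_{f\in a}$ is discrete and its sum is a mate of $(\sum a-1/2)^+$. Therefore, for every free ultrafilter $\cU$ on $a$,
\begin{equation}\label{limits}
\lim\nolimits_\cU y_f\in\varphi\Big[\Big(\bigcup_{f\in a}\supp f\Big)^*\Big].
\end{equation}

Choose $f_{n,k}\in N_n$ supported within $2^{-k}$ of $x_n$, and let $q_n\in\beta Y$ be a cluster point of $(y_{f_{n,k}})_k$. We claim that $\lim_\cU q_n=\varphi(\lim_\cU x_n)$ for every free ultrafilter $\cU$ on $\omega$. Let $\theta\in C(\beta Y)$. As $Z^*$ is compact, there is a bounded continuous $\psi$ on $Z$ with $\psi^*=\theta\circ\varphi\rs Z^*$. For each $n$ choose $f_n=f_{n,k}$ so that $|\theta(y_{f_n})-\theta(q_n)|<2^{-n}$ and $|\psi-\psi(x_n)|<2^{-n}$ on $\supp f_n$. Applying \eqref{limits} to $\{f_n:n\in s\}$ for each $s\in\cU$, we obtain
\[
\lim\nolimits_\cU\theta(q_n)=\lim\nolimits_\cU\theta(y_{f_n})=\lim\nolimits_\cU\psi(x_n)=\theta(\varphi(\lim\nolimits_\cU x_n)).
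\]
Since $\theta$ was arbitrary, the claim follows.

Suppose $q_n\in Y^*$ for infinitely many $n$. Along these $n$, the points $\varphi^{-1}(q_n)$ have the same ultrafilter limits as the $x_n$, contrary to Lemma~\ref{sequences}. So almost all $q_n$ lie in $Y$, and a finite modification of $x_n\mapsto q_n$ represents $\varphi$.
\end{proof}

\section{Uncountable sparse sets}\label{sec:uncountable}

Throughout this section we assume OCA. The following theorem makes results about discrete spaces applicable to $\varphi$.

\begin{theorem}\label{discrete}
For every sparse $D\subseteq X_\lc$ there is a sparse $E\subseteq Y$ with $\varphi[D^*]=E^*$.
\end{theorem}

The point is that mates, which agree only asymptotically, have corresponding level sets once a separable set is discarded.

\begin{lemma}\label{level}
If $f$ and $g$ are mates and $f<1$ everywhere, then $\{g=1\}$ is separable.
\end{lemma}

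\begin{proof}
Suppose distinct points $y_\alpha$ $(\alpha<\omega_1)$ form a sparse subset of $\{g=1\}$. Assume first that uncountably many of them are interior to $\{g=1\}$. Let $v$ be a test function that is $1$ at these points and is supported in $\{g=1\}$, and let $u$ be a mate of $v$. Each set $\{u\ge1/m\}\cap\{f\le1-1/m\}$ has empty remainder. So $\{u>0\}$ is $\sigma$-compact, contrary to Lemma~\ref{separable}.

We may thus assume that for each $\alpha$ there are $y_{\alpha,k}\to y_\alpha$ with $g(y_{\alpha,k})<1$. Since $\mathfrak b>\aleph_1$, there are $0=s_0<s_1<\cdots$ tending to $1$ such that, for each $\alpha$, almost every interval $[s_i,s_{i+1}]$ contains some $g(y_{\alpha,k})$. Let $\theta:[0,1)\to[0,1]$ be continuous, equal to $0$ on each $[s_{4i},s_{4i+1}]$ and to $1$ on each $[s_{4i+2},s_{4i+3}]$. Then $\theta\circ f$ is a test function. Let $w$ be a mate of it. The closed sets
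\[
\{y: g(y)\le1-1/m\text{ and }|w(y)-\theta(g(y))|\ge1/m\}
\]
have empty remainders. So $w=\theta\circ g$ on $\{g<1\}$, except on a separable set. Some $y_\alpha$ is outside the closure of that set. For this $\alpha$ the sequence $w(y_{\alpha,k})$ diverges, contradicting the continuity of $w$.
\end{proof}

Call a union of countably many pieces \emph{small}. Lemma~\ref{separable}, applied to $\varphi^{-1}$ and a test function equal to $1$ on $S$, gives the following.
\begin{itemize}
\item[$(\ast)$] If $S\subseteq Y_\lc$ is separable and closed in $Y$, then there is a small $P\subseteq X$ such that $\varphi[C^*]\cap S^*=\emptyset$ for every closed $C\subseteq X\setminus P$.
\end{itemize}

\begin{lemma}\label{levelsets}
If $f$ and $g$ are mates, then there is a small $P\subseteq X$ such that $\varphi[(\{f=1\}\setminus P)^*]\subseteq\{g=1\}^*$.
\end{lemma}

\begin{proof}
Suppose not. We recursively choose countably infinite sparse sets $A_\alpha\subseteq\{f=1\}$ and $B_\alpha\subseteq\{0<g<1\}$, for $\alpha<\omega_1$, such that $\varphi[A_\alpha^*]=B_\alpha^*$ and no piece meets two of the $A_\alpha$ or two of the $B_\alpha$.

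At stage $\alpha$, let $S$ be the part of $\supp g$ in the pieces that meet earlier sets $B_\xi$. Take $P$ as in $(\ast)$, including all earlier $A_\xi$. By (F1), there is a countable sparse $A\subseteq\{f=1\}\setminus P$ with $\varphi[A^*]\not\subseteq\{g=1\}^*$. By Theorem~\ref{countable}, some $e$ represents $\varphi$ on $A$. Infinitely many $x\in A$ satisfy $g(e(x))<1$, and almost all satisfy $g(e(x))>0$ and $e(x)\notin S$. Let $A_\alpha$ consist of the points with all three properties, and let $B_\alpha=e[A_\alpha]$.

The set $\bigcup_\alpha B_\alpha$ is closed, since it lies in $\supp g$ and is relatively closed in each piece. Let $v$ be a test function that is $1$ on it and $0$ on $\{g=1\}$, and let $u$ be a mate of $v$. The function $g\cdot\min(1,2v)$ is everywhere less than $1$, and $f\cdot\min(1,2u)$ is a mate of it. By Lemma~\ref{level} for $\varphi^{-1}$, the set $\{f=1\}\cap\{u\ge1/2\}$ is separable. But it meets every $A_\alpha$, because $u^*=1$ on $A_\alpha^*$.
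\end{proof}

\begin{proof}[Proof of Theorem~\ref{discrete}]
Take a test function $f$ with $\{f=1\}=D$ and a mate $g$, and put $C=\{g=1\}$. By Lemma~\ref{levelsets} for $\varphi^{-1}$, there is a small $P'\subseteq Y$ with $\varphi^{-1}[(C\setminus P')^*]\subseteq D^*$.

We claim that only countably many pieces contain a nonisolated point of $C\setminus P'$. Otherwise $C\setminus P'$ includes a closed set $H=\omega_1\times(\omega+1)$, a topological sum of $\aleph_1$ convergent sequences. The compact space $H^*$ embeds in $\beta D$, so it is an F-space: disjoint open $F_\sigma$ sets in it have disjoint closures (\cite[Chapter~14]{GJ}). Hence there is a bounded continuous $w$ on $H$ such that $w^*=k\bmod2$ on $(\omega_1\times\{k\})^*$ for each $k<\omega$. For all but countably many $\alpha$ we then have $w(\alpha,k)=k\bmod 2$ for all $k$. This contradicts continuity.

Enlarge $P'$ so that $C\setminus P'$ is sparse. By Lemma~\ref{levelsets}, and $(\ast)$ for $S=C\cap P'$, there is a small $P\subseteq X$ with $\varphi[(D\setminus P)^*]\subseteq(C\setminus P')^*$. Let $e$ represent $\varphi$ on the countable set $D\cap P$. Then $E=(C\setminus P')\cup e[D\cap P]$ is as required.
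\end{proof}

We turn to discrete spaces themselves.

\begin{theorem}\label{kappa}
If $\kappa$ is less than the first inaccessible cardinal, then every autohomeomorphism of $\kappa^*$ is trivial.
\end{theorem}

With MA$_{\aleph_1}$ added, this is \cite[Corollary~1.2]{SS}. The next lemma serves only to remove that assumption for uncountable $\kappa$. Larson and McKenney \cite{LM} proved a version of it from a fragment of Martin's Axiom, and the function $e$ below is theirs. We replace their generic set by a three-set argument in the manner of Kat\v etov \cite{Ka}.\footnote{The inequality $\mathfrak b>\aleph_1$ is used only lightly in this proof. The reader may wish to compare it with \cite{SS2}, where the conclusion is asserted to fail in a model of CH. Nothing here relies on that paper.}

\begin{lemma}\label{continuum}
If $D$ and $E$ are discrete and $|E|\le\mathfrak c$, then every homeomorphism $\varphi:D^*\to E^*$ is represented on $D$.
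\end{lemma}

\begin{proof}
For $S\subseteq E$ and $T\subseteq D$ choose $F(S)\subseteq D$ and $F'(T)\subseteq E$ with $F(S)^*=\varphi^{-1}[S^*]$ and $F'(T)^*=\varphi[T^*]$. By Theorem~\ref{countable}, both maps preserve countability. Regard the set $E$ as a subset of $2^\omega$, and define $e:D\to2^\omega$ by
\[
e(x)(k)=1\iff x\in F(\{y\in E:y(k)=1\}).
\]
Then $F(C\cap E)=^*e^{-1}[C]$ for each clopen $C\subseteq2^\omega$. It suffices to find a countable $D_0$ such that, on each countable subset of $D\setminus D_0$, the function $e$ almost agrees with a function representing $\varphi$. For then a finite modification of $e$ represents $\varphi$ on $D\setminus D_0$ by (R3), and Theorem~\ref{countable} takes care of $D_0$.

Suppose there is no such $D_0$. By recursion and (R1), we find disjoint countably infinite sets $A_\alpha\subseteq D$ $(\alpha<\omega_1)$, with union $A$, and an injection $g:A\to E$ that represents $\varphi$ on each $A_\alpha$ and differs from $e$ at every point. For $S\subseteq A$ put
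\[
\Psi(S)=A\cap F(g[S]),\qquad\Psi'(S)=g^{-1}[F'(S)].
\]
Modulo finite sets, these maps preserve finite unions and intersections. The set $\Psi(S)\cap T$ is finite if and only if $S\cap\Psi'(T)$ is, since both statements say that $\varphi[T^*]\cap g[S]^*=\emptyset$. Moreover, for every $\alpha$,
\begin{equation}\label{blocks}
\Psi(S)\cap A_\alpha=^*S\cap A_\alpha=^*\Psi'(S)\cap A_\alpha.
\end{equation}

Call $S$ \emph{moved} if $\Psi(S)\cap S$ is finite. For clopen $C$, the set $\{x\in A:g(x)\in C,\ e(x)\notin C\}$ is moved. So $A$ is covered by moved sets $S_k$ $(k<\omega)$.

A finite union of moved sets is a union of three moved sets. To see this inductively, let $M^0,M^1,M^2,S$ be disjoint moved sets. Almost every $x\in S$ lies in at most one $\Psi(M^i)$ and at most one $\Psi'(M^i)$. Add $x$ to some $M^i$ with $x\notin\Psi(M^i)\cup\Psi'(M^i)$, and distribute the finitely many exceptions arbitrarily. The three enlarged sets are moved.

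By \eqref{blocks}, we can recursively choose $R_n=\{x_{\alpha,n}:\alpha<\omega_1\}$ with
\[
x_{\alpha,n}\in A_\alpha\setminus\bigcup_{j<n}\big(R_j\cup\Psi(R_j)\cup\Psi'(R_j)\big).
\]
Then $\Psi(R_j)\cap R_n$ is finite whenever $j\ne n$. As $\mathfrak b>\aleph_1$, there are $m_n$ such that, for each $\alpha$, $x_{\alpha,n}\in\bigcup_{k\le m_n}S_k$ for almost all $n$. Split $R_n\cap\bigcup_{k\le m_n}S_k$ into moved sets $M^0_n,M^1_n,M^2_n$. For some $i$, the set $M=\bigcup_nM^i_n$ has infinite intersection with uncountably many $A_\alpha$. By \eqref{blocks}, $\Psi(M)\cap M$ is uncountable.

On the other hand, fix $n$ and let $T=\Psi(M)\cap M^i_n$. Then $F'(T)$ is almost included in $g[M]$ and has finite intersection with every $g[M^i_j]$. So $F'(T)$ is countable, and hence so is $T$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kappa}]
Shelah and Stepr\=ans \cite{SS} proved in ZFC that, for $\kappa$ above $\mathfrak c$ and below the first inaccessible, every automorphism of $\cP(\kappa)/\fin$ is trivial off a set of size $\mathfrak c$. So in all cases an autohomeomorphism $\varphi$ of $\kappa^*$ is represented on $\kappa\setminus D$ for some infinite $D$ with $|D|\le\mathfrak c$. Let $E^*=\varphi[D^*]$. By Theorem~\ref{countable}, disjoint countably infinite subsets of $E$ correspond to distinct countable subsets of $D$, so $|E|\le\mathfrak c$. By Lemma~\ref{continuum}, $\varphi$ is represented on $D$, and hence on $\kappa$. By (R1), it is induced by a bijection between cofinite sets.
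\end{proof}

\section{Coherent families of functions}\label{sec:families}

\begin{theorem}\label{glue}
Assume OCA. If $\varphi$ and $\varphi^{-1}$ are represented on all sparse sets, then $\varphi$ is trivial.
\end{theorem}

We first derive the main results from this.

\begin{proof}[Proof of Theorems~\ref{transfer} and~\ref{main}]
Let $X$ and $Y$ have weight at most $\kappa$, and suppose that all autohomeomorphisms of $\kappa^*$ are trivial. Let $D\subseteq X_\lc$ be sparse, and take $E$ from Theorem~\ref{discrete}. The disjoint union $D\sqcup E\sqcup\kappa$ has size $\kappa$. The maps $\varphi\rs D^*$, $\varphi^{-1}\rs E^*$ and the identity on $\kappa^*$ form an autohomeomorphism of its remainder. This is trivial, so $\varphi$ is represented on $D$. By Lemma~\ref{residue}, $\varphi$ is represented on every sparse set. The same holds for $\varphi^{-1}$, so Theorem~\ref{glue} gives Theorem~\ref{transfer}.

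Theorem~\ref{main} follows, using Theorem~\ref{kappa} under OCA, and Veli\v ckovi\'c's theorem \cite{Ve} that all automorphisms of all $\cP(\kappa)/\fin$ are trivial under PFA.
\end{proof}

Triviality also classifies the remainders. Write $X/K$ for $X$ with $K$ collapsed to a point.

\begin{corollary}
Under either hypothesis of Theorem~\ref{main}, $X^*\cong Y^*$ if and only if $X/K\cong Y/L$ for some nonempty compact $K\subseteq X$ and $L\subseteq Y$.
\end{corollary}

\begin{proof}
We have $\beta(X/K)=\beta X/K$, so $(X/K)^*=X^*$. For the converse, we may take $K$ and $L$ in the definition of triviality to be nonempty. The extension of $\varphi$ then passes to the one-point compactifications $\beta X/K$ and $\beta Y/L$, and it carries $X/K$ onto $Y/L$.
\end{proof}

The last step in the proof of Theorem~\ref{glue} takes place in ZFC.

\begin{lemma}\label{closure}
Suppose that each of $\varphi$ and $\varphi^{-1}$ is represented on all countable sparse sets and has a correct function on some dense set. Then $\varphi$ is trivial.
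\end{lemma}

\begin{proof}
Let $e:Q\to Y$ be correct, with $Q$ dense in $X$. Let $\Gamma$ be the closure of its graph in $\beta X\times\beta Y$. Every vertical section $\Gamma_p$ is nonempty.

For $p\in X^*$ we have $\Gamma_p=\{\varphi(p)\}$. Indeed, suppose $q\in\Gamma_p$ and $q\ne\varphi(p)$. Choose closed neighborhoods $N$ of $p$ and $N'$ of $q$ with $\varphi[N\cap X^*]\cap N'=\emptyset$. By (F1), the set $\{x\in Q\cap N:e(x)\in N'\}$ includes an infinite sparse set. On that set $e$ does not represent $\varphi$, a contradiction.

Let $B$ be the set of $x\in X$ for which $\Gamma_x$ is not a singleton contained in $Y$. Suppose distinct points $x_n\in B$ form a sparse set. Let $x_n\mapsto y_n$ represent $\varphi$ on it; we may assume that the $y_n$ are distinct. Choose $q_n\in\Gamma_{x_n}\setminus\{y_n\}$. Since $\Gamma$ is closed, $\lim_\cU q_n=\varphi(\lim_\cU x_n)=\lim_\cU y_n$ for all free $\cU$, contrary to Lemma~\ref{sequences}. So $K_0=\overline B$ is compact. Over its complement, $\Gamma$ is the graph of a continuous map $H:\beta X\setminus K_0\to\beta Y$ that extends $\varphi$ and sends $X\setminus K_0$ into $Y$. In the same way we get $H':\beta Y\setminus L_0\to\beta X$ extending $\varphi^{-1}$.

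If $D\subseteq X\setminus K_0$ is sparse in $X$, then $H$ represents $\varphi$ on $D$. By (R1), $H'(H(x))$ is defined for almost all $x\in D$. By (R2) for the identity map, it equals $x$ for almost all $x\in D$. So there is an open $O\subseteq\beta X$, including $X^*$, on which $H'\circ H$ is defined and is the identity. Let $O'\subseteq\beta Y$ be the analogous set for $H\circ H'$. Then $H$ and $H'$ are mutually inverse homeomorphisms between $O\cap H^{-1}[O']$ and $O'\cap(H')^{-1}[O]$. The complements of these open sets are compact subsets of $X$ and $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zfc}]
We have $R(X)=X$, and so $R(Y)^*=Y^*$ by Lemma~\ref{residue}. Thus every sparse subset of $Y$ is almost included in $R(Y)$. Lemma~\ref{residue} therefore gives correct functions on all of $X$ and on all of $Y$. Apply Lemma~\ref{closure}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{glue}]
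For each sparse $D\subseteq X$, let $e_D$ represent $\varphi$ on $D$. Using maximal $2^{-k}$-separated sets, fix disjoint sparse sets $Q_k$ $(k<\omega)$ whose union $Q$ is dense in $X$. Let $\cJ$ be the ideal of subsets of $Q$ on which some function is correct. By Lemma~\ref{closure} and symmetry, it suffices to prove that $Q\in\cJ$.

\begin{claim}
If $(A_i)_{i\in I}$ is a partition of $Q$ that is locally finite in $X$, then $\bigcup_{i\in I\setminus F}A_i\in\cJ$ for some finite $F\subseteq I$.
\end{claim}

\begin{proof}
By local finiteness, a subset of $Q$ is sparse as soon as its intersection with each $A_i$ is sparse.

First, $e^0=\bigcup_ke_{Q_k}$ is correct on $\bigcup_{i\notin J}A_i$ for some countable $J\subseteq I$. Otherwise, by (R3), we can recursively choose countable sparse sets $D_\alpha\subseteq Q$ $(\alpha<\omega_1)$ on which $e^0$ does not represent $\varphi$, so that no $A_i$ meets two of them. Their union $D$ is sparse, and $e_D$ differs from $e^0$ somewhere on each $D_\alpha$. So the two functions differ at infinitely many points of some $D\cap Q_k$, contrary to (R2).

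It remains to treat $\bigcup_{i\in J}A_i$. Partition $J\times\omega$ into the sets $\{i\}\times\omega$, and let $\cI$ be the corresponding ideal. For $a\in\cI$ the set $D_a=\bigcup_{(i,k)\in a}(A_i\cap Q_k)$ is sparse. Put $u_a(i,k)=e_{D_a}\rs(A_i\cap Q_k)$. By (R2) and Lemma~\ref{uniform}(2), there is $e:\bigcup_{i\in J}A_i\to Y$ which, for each $a\in\cI$, agrees with $e_{D_a}$ on $A_i\cap Q_k$ for almost all $(i,k)\in a$. In particular, $e$ represents $\varphi$ on every \emph{selector}, that is, on every subset of its domain with at most one point in each $A_i$.

Suppose that for infinitely many $i\in J$ there is a sparse $D_i\subseteq A_i$ on which $e$ does not represent $\varphi$. The union $D$ of these sets is sparse, and we can pick $x_i\in D_i$ with $e(x_i)\ne e_D(x_i)$. The $x_i$ form a selector, contrary to (R2). So $e$ is correct on $A_i$ for all $i\in J$ outside a finite set $F$. Every infinite subset of $\bigcup_{i\in J\setminus F}A_i$ has an infinite subset that is a selector or lies in one $A_i$. By (R3), $e$ is correct on this union.
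\end{proof}

Let $C$ be the set of points of $\beta X$ that have no neighborhood $N$ with $N\cap Q\in\cJ$. It is compact. Given $p\in X^*$, paracompactness provides a partition $(A_i)$ of $Q$, locally finite in $X$, with $p\notin\cl A_i$ for all $i$. For $F$ as in the claim, the neighborhood $\beta X\setminus\bigcup_{i\in F}\cl A_i$ shows that $p\notin C$. Hence $C\subseteq X$.

If $C$ is empty, then $Q\in\cJ$ by compactness. Otherwise, put $P_0=\emptyset$ and $P_m=\{x\in Q:d(x,C)\ge1/m\}$ for $m\ge1$. Since $\cl P_m$ misses $C$, compactness gives $P_m\in\cJ$. Define $e$ on each $P_{m+1}\setminus P_m$ to be a correct function, and define it arbitrarily on $Q\cap C$. Then $e$ is correct on each $P_m$. As $C$ is compact, every sparse subset of $Q$ is almost included in some $P_m$. So $e$ is correct on $Q$.
\end{proof}

\section{Nonmetrizable spaces}\label{sec:examples}

In this section we work in ZFC, and ordinals carry the order topology.

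\begin{theorem}\label{example}
There is a compact zero-dimensional space $K$ of weight $\aleph_1$ such that $X=\omega\times(\omega_1+1)$ and $Y=\omega\times K$ have homeomorphic remainders but no homeomorphic cocompact subspaces.
\end{theorem}

\begin{proof}
Let $K$ be the ordered space obtained from $\omega_1+1$ by inserting, between each countable limit ordinal $\delta$ and $\delta+1$, a strictly decreasing sequence. This sequence converges to $\delta$. For $\alpha<\omega_1$ consider the clopen sets $I_\alpha=[0,\alpha]\subseteq\omega_1+1$ and $J_\alpha=\{x\in K:x<\alpha+1\}$. For $\alpha<\beta$, the countable compact spaces $I_\beta\setminus I_\alpha$ and $J_\beta\setminus J_\alpha$ are either finite and equal, or have the same nonempty derived set. So they are homeomorphic, by the Mazurkiewicz--Sierpi\'nski classification \cite{MS}.

We construct homeomorphisms $g_{\beta,n}:I_\beta\to J_\beta$ so that, for $\alpha<\beta$, $g_{\beta,n}$ extends $g_{\alpha,n}$ for almost all $n$. The initial and successor steps are clear. For limit $\beta$, take $\alpha_k$ increasing to $\beta$. Choose $0=n_0<n_1<\cdots$ so that $g_{\alpha_k,n}$ extends $g_{\alpha_j,n}$ whenever $j\le k$ and $n\ge n_k$. For $n_k\le n<n_{k+1}$, let $g_{\beta,n}$ be any homeomorphism extending $g_{\alpha_k,n}$.

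Let $\mathcal B_\beta$ be the algebra of bounded continuous functions on $Y$ that are constant on each $\{n\}\times(K\setminus J_\beta)$, and define $\mathcal A_\beta$ similarly for $X$. These algebras increase to $C_b(Y)$ and $C_b(X)$. The maps $g_{\beta,n}$ induce an isomorphism $\mathcal B_\beta\to\mathcal A_\beta$ that preserves the supremum norm in each coordinate $n$. For $\alpha<\beta$, the two isomorphisms agree on $\mathcal B_\alpha$ in almost all coordinates. Hence $C_b(Y)/C_0(Y)\cong C_b(X)/C_0(X)$, and so $X^*\cong Y^*$.

The points $(n,\omega_1)$ are the only points of uncountable character in either space. A homeomorphism between cocompact subspaces would therefore give a homeomorphism $g$ of some $(\gamma,\omega_1]$ onto a clopen neighborhood $V$ of $\omega_1$ in $K$, with $g(\omega_1)=\omega_1$. For club many limit ordinals $\delta$ we have $g[(\gamma,\delta)]=\{x\in V:x<\delta\}$, and this set is cofinal in $\delta$. Taking closures, $g[(\gamma,\delta]]=\{x\in V:x\le\delta\}$. The left side is open in $K$ and the right side is not, a contradiction.
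\end{proof}

Nor can metrizability be replaced by countability. Let $\mathcal A$ be an almost disjoint family of $\mathfrak c$ infinite subsets of $\omega$. Let $X=\omega\cup\{\infty\}$, where the points of $\omega$ are isolated and the neighborhoods of $\infty$ are the complements of the sets in the ideal generated by $\mathcal A\cup\fin$. Then $X^*$ is the topological sum of the spaces $a^*$, for $a\in\mathcal A$. It has $2^{\mathfrak c}$ autohomeomorphisms, and at most $\mathfrak c$ of them are trivial.

\end{document}
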